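\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
\LARGE UNITARY PERTURBATIONS OF MASAS\\
THROUGH FINITE PARTITIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

\begin{abstract}
We give a short proof of the Sinclair--Smith inequality for a masa $\cl A$ and
a unitary $u$ in a type $II_1$ factor, in the form
\[
d(u,N(\cl A))/2 \le \|(I-\bb E_{u\cl Au^*})\bb E_{\cl A}\|_{\infty,2}
\le \|\bb E_{\cl A}-\bb E_{u\cl Au^*}\|_{\infty,2}\le 4d(u,N(\cl A)).
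\]
Here $d(u,N(\cl A))$ is the $\|\cdot\|_2$-distance from $u$ to the normalizer
of $\cl A$, and the constant 2 replaces the original 31. A nearby normalizing
unitary is obtained from a weak limit of explicit sums indexed by the finite
partitions of 1 in $\cl A$. The basic construction is not used, and the
argument is valid in every von~Neumann algebra with a faithful normal tracial
state.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the theorem of Sinclair and Smith, \cite{SS2},
which compares the amount by which a unitary $u$ moves a maximal abelian
self-adjoint subalgebra (masa) $\cl A\subseteq\cl N$ with the
$\|\cdot\|_2$-distance $d(u,N(\cl A))$ from $u$ to the group $N(\cl A)$ of
unitaries normalizing $\cl A$. Write $\bb E_{\cl A}$ for the trace preserving
conditional expectation onto $\cl A$ and, for a linear map $\phi$ on $\cl N$,
put
\begin{equation}\label{eq1.1}
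\|\phi\|_{\infty,2}=\sup\{\|\phi(y)\|_2\colon\ y\in\cl N,\ \|y\|\le1\}.
\end{equation}
For separably acting type $II_1$ factors, \cite[Theorem 5.3]{SS2} states that
\begin{equation}\label{eq1.2}
\begin{split}
d(u,N(\cl A))/31&\le\|(I-\bb E_{u\cl Au^*})\bb E_{\cl A}\|_{\infty,2}\\
&\le\|\bb E_{\cl A}-\bb E_{u\cl Au^*}\|_{\infty,2}\le4d(u,N(\cl A)).
\end{split}
\end{equation}
If $\cl A$ is singular, meaning that $N(\cl A)\subseteq\cl A$, it follows that
all unitaries $u\in\cl N$ satisfy
\begin{equation}\label{eq1.3}
\alpha\|u-\bb E_{\cl A}(u)\|_2\le\|\bb E_{\cl A}-\bb E_{u\cl Au^*}\|_{\infty,2}
\end{equation}
with $\alpha=1/31$. This is the $\alpha$-strong singularity of \cite{SS1}. Our
purpose is to prove (\ref{eq1.2}) from first principles
(Theorem~\ref{thm4.3}). The proof gives 2 in place of 31, and $\cl N$ need be
neither separably acting nor a factor.

All of the difficulty lies in the first inequality. The argument of \cite{SS2}
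builds on work of Christensen, \cite{Ch2}, and Popa, \cite{P1,P2}. With
$\cl B=u\cl Au^*$, the Jones projection $e_{\cl B}$ is averaged over $\cl A$ in
the basic construction $\langle\cl N,e_{\cl B}\rangle$. A spectral projection
of the average is compared with $e_{\cl B}$ by a direct integral decomposition,
and the resulting partial isometry is pulled down to $\cl N$. A maximality
argument with $4\times4$ operator matrices then cuts its final projection to
one lying in $\cl B$. Popa, Sinclair and Smith, \cite{PSS}, developed this
method for general subalgebras, treating the pull-down step with unbounded
operators, and their version of the inequality has the constant 90. The book
\cite{SS3} gives an account of this theory. Two special cases have been proved
by other means. For singular masas, (\ref{eq1.3}) holds with $\alpha=1$,
\cite{SSWW}, as a consequence of Popa's intertwining theorem. For the diagonal
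masa of a matrix algebra, and for ultraproducts of these, Alekseev and Thom,
\cite[Lemma 3.4]{AT}, obtain the first inequality with the constant $\sqrt2$ by
averaging over signs and applying Birkhoff's theorem to the matrix
$(|u_{ij}|^2)$.

Our argument takes place inside $\cl N$. For a projection $p\in\cl A$, let
$\theta(p)\in\cl B$ be the spectral projection of $\bb E_{\cl B}(p)$ for
$[c,1]$, where $c>1/2$, and let $x$ be a weak cluster point of the contractions
\begin{equation}\label{eq1.4}
\theta(p_1)p_1+\cdots+\theta(p_n)p_n
\end{equation}
as the partition $1=p_1+\cdots+p_n$ is refined. If $\cl A$ is nearly contained
in $\cl B$, then $\tr(x)$ is close to 1. The relation $\theta(p)x=xp$ is built
into the construction and gives $x^*\cl Bx\subseteq\cl A$. The main observation
is that $x\cl Ax^*\subseteq\cl B$ holds as well, with no modification of $x$: a
failure would produce a non-zero projection $r$ with $\tr(r)\ge2c\tr(r)$. A
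lemma of Dye then expresses $u^*x$ as the mean of two normalizing unitaries,
and one of these is close to $u^*$.

Several ingredients have earlier sources. Rounding an element to a spectral
projection, and intertwining two families of projections by $\sum q_ip_i$, are
standard devices in perturbation theory; see \cite{Ch1,Ph} for the operator
norm theory of abelian and type $I$ algebras. The average over signs is the one
used for matrices in \cite{AT}. A spectral threshold above $1/2$, with a lower
bound in terms of supports related to our (\ref{eq3.5}), occurs for an
inclusion of abelian algebras in \cite[Lemma 3.2]{PSS}, where it is derived in
the basic construction. Lemmas~\ref{lem2.1} and \ref{lem4.2} are known, and
are proved here to keep the paper self-contained. What we believe to be new is
the use of the limit of (\ref{eq1.4}) as a two-sided intertwiner, which
replaces all of the steps from \cite{SS2} listed above.

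The heart of the paper is Section~\ref{sec3}. A reader who knows Dye's lemma
can go there directly after the first two paragraphs of Section~\ref{sec2}.

\section{Preliminaries}\label{sec2}

Throughout, $\cl N$ is a von~Neumann algebra with a faithful normal tracial
state $\tr$, acting on $L^2(\cl N,\tr)$, and $\|y\|_2=\tr(y^*y)^{1/2}$. An
element of $\cl N$ lies in a given masa as soon as it commutes with all of the
projections of that masa.

For $y\in\cl N$, let $s(y)$ be the right support of $y$, that is, the
projection onto $(\ker y)^\perp$. It is a spectral projection of $y^*y$, and
by the polar decomposition it has the same trace as the range projection of
$y$. For a projection $e\in\cl N$ we therefore have
\begin{align}
\label{eq2.1}
ey=y\quad&\Longrightarrow\quad\tr(s(y))\le\tr(e),\\
\label{eq2.2}
e\le s(y)\quad&\Longrightarrow\quad s(ye)=e,
\end{align}
the second because $y$ is injective on the range of $s(y)$.

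For partial isometries, the first assertion of the next lemma is due to Dye,
\cite{Dy} (see also \cite{JP}).

\begin{lem}\label{lem2.1}
Let $\cl A$ be a masa in $\cl N$, and let $y\in\cl N$ be a contraction with
$y\cl Ay^*\subseteq\cl A$ and $y^*\cl Ay\subseteq\cl A$. Then $y=w|y|$ for some
$w\in N(\cl A)$, and $y$ is the mean of two elements of $N(\cl A)$.
\end{lem}

\begin{proof}
Let $\cl G$ be the set of partial isometries $v\in\cl N$ with
$v\cl Av^*\subseteq\cl A$ and $v^*\cl Av\subseteq\cl A$. Their initial and
final projections lie in $\cl A$ and so commute, whence $\cl G$ is closed under
products as well as adjoints. Since $|y|\in\cl A$, the partial isometry $v$ in
the polar decomposition $y=v|y|$ lies in $\cl G$, being the $\|\cdot\|_2$-limit
of the contractions $y(|y|+1/n)^{-1}$. When $\cl G$ is ordered by extension,
each chain converges in $\|\cdot\|_2$-norm to an upper bound, so $v$ has a
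maximal extension $w\in\cl G$. Then $y=w|y|$.

Put $e=1-w^*w$ and $f=1-ww^*$. For $n\ge0$, the element $f(w^*)^ne\in\cl G$ has
initial projection under $e$ and final projection under $f$. Adding it to $w$
gives an extension of $w$ in $\cl G$, so it is zero. Thus $ew^nf=0$, and hence
$\|w^{n+1}f\|_2=\|w^nf\|_2$, for all $n\ge0$. For every $m\ge1$ we obtain
\begin{equation}\label{eq2.3}
m\tr(f)=\sum_{n=0}^{m-1}\tr(w^nf(w^*)^n)=\tr(1-w^m(w^*)^m)\le1.
\end{equation}
So $\tr(e)=\tr(f)=0$, and $w\in N(\cl A)$. Finally,
$t=|y|+i(1-|y|^2)^{1/2}$ is a unitary in $\cl A$, and $y=(wt+wt^*)/2$.
\end{proof}

\section{Intertwiners of masas}\label{sec3}

In this section we fix two masas $\cl A$ and $\cl B$ in $\cl N$ and a number
$c\in(1/2,1)$, and we write
$\vp=\|(I-\bb E_{\cl B})\bb E_{\cl A}\|_{\infty,2}$. For each projection
$p\in\cl A$, define a projection in $\cl B$ by
\begin{equation}\label{eq3.1}
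\theta(p)=\chi_{[c,1]}(\bb E_{\cl B}(p)).
\end{equation}
Since $\cl B$ is abelian, $p\le p'$ implies $\theta(p)\le\theta(p')$. If
instead $pp'=0$, then
$2c\,\theta(p)\theta(p')\le\bb E_{\cl B}(p+p')\le1$, which forces
$\theta(p)\theta(p')=0$. Thus $\theta$ preserves order and orthogonality.

By a partition we mean a finite set $P$ of non-zero orthogonal projections in
$\cl A$ with sum 1. The partitions are directed by refinement. Put
\begin{equation}\label{eq3.2}
x_P=\sum_{p\in P}\theta(p)p.
\end{equation}
Then $x_P^*x_P=\sum_{p\in P}p\theta(p)p\le1$, so the net $(x_P)$ has a weak
cluster point $x$ in the unit ball of $\cl N$. The following lemma records
three properties which $x$ inherits from the net. It is part of the assertion
that the traces in (i) and (iii) are real.

\begin{lem}\label{lem3.1}
For all projections $e\in\cl A$ and $q\in\cl B$,
\begin{align}
\label{eq3.3}
\text{\rm (i)}\quad&\tr(x)\ge1-\vp^2/(1-c);\\
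\label{eq3.4}
\text{\rm (ii)}\quad&\theta(e)x=xe;\\
\label{eq3.5}
\text{\rm (iii)}\quad&\tr(qx)\ge c\tr(s(qx)).
\end{align}
\end{lem}

\begin{proof}
(i) Fix a partition $P$ and write $b_p=\bb E_{\cl B}(p)$. For each choice of
signs, $\sum_{p\in P}\pm p$ is a unitary in $\cl A$, so
$\|\sum_{p\in P}\pm(p-b_p)\|_2^2\le\vp^2$. Averaging over the signs removes the
cross terms. Since $1-b_p\ge(1-c)(1-\theta(p))$, we find that
\begin{align}
\vp^2&\ge\sum_{p\in P}\|p-b_p\|_2^2=\sum_{p\in P}\tr((1-b_p)b_p)\nonumber\\
\label{eq3.6}
&\ge(1-c)\sum_{p\in P}\tr((1-\theta(p))b_p)=(1-c)(1-\tr(x_P)).
\end{align}
This bound passes to the cluster point $x$.

(ii) For all sufficiently fine $P$, each $p\in P$ lies under $e$ or is
orthogonal to $e$, and $\theta(e)\theta(p)$ is accordingly $\theta(p)$ or 0.
Then $\theta(e)x_P=x_Pe$, and (\ref{eq3.4}) follows.

(iii) For any partition $P$, the projection
$f_P=\sum_{p\in P}\theta(p)\in\cl B$ satisfies $f_Px=\sum_{p\in P}xp=x$, by
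(ii). Hence $(qf_P)(qx)=qx$. Using $\theta(p)b_p\ge c\,\theta(p)$ and then
(\ref{eq2.1}),
\begin{equation}\label{eq3.7}
\tr(qx_P)=\sum_{p\in P}\tr(q\theta(p)b_p)\ge c\tr(qf_P)\ge c\tr(s(qx)).
\end{equation}
The last term does not depend on $P$, so we may replace $x_P$ by $x$ in the
first.
\end{proof}

We can now show that $x$ intertwines the two masas in both directions.

\begin{thm}\label{thm3.2}
The contraction $x$ satisfies
\begin{equation}\label{eq3.8}
x^*\cl Bx\subseteq\cl A,\qquad x\cl Ax^*\subseteq\cl B,\qquad
\tr(x)\ge1-\vp^2/(1-c).
\end{equation}
\end{thm}

\begin{proof}
The trace estimate is (\ref{eq3.3}). If $b\in\cl B$ and $e\in\cl A$ is a
projection, then (\ref{eq3.4}) and its adjoint give
\begin{equation}\label{eq3.9}
x^*bxe=x^*b\theta(e)x=x^*\theta(e)bx=ex^*bx,
\end{equation}
so $x^*\cl Bx\subseteq\cl A$.

Now take any projection $q_1\in\cl B$, and let $q_2=1-q_1$. Since
$x^*q_ix\in\cl A$, the projections $r_i=s(q_ix)$ lie in $\cl A$, and so does
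$r=r_1r_2$. By (\ref{eq2.2}), each of the two operators
$q_ixr=q_i\theta(r)x$ has right support $r$. Applying (\ref{eq3.5}) to the
projections $q_i\theta(r)\in\cl B$, we obtain
\begin{equation}\label{eq3.10}
2c\tr(r)\le\tr(q_1xr)+\tr(q_2xr)=\tr(xr)\le\tr(r),
\end{equation}
where the last step uses $\|x\|\le1$. As $2c>1$, this shows that $r=0$.
Consequently
\begin{equation}\label{eq3.11}
xr_1=q_1xr_1+q_2xr_2r_1=q_1x.
\end{equation}
For $a\in\cl A$, it follows that
\begin{equation}\label{eq3.12}
q_1xax^*=xr_1ax^*=xar_1x^*=xax^*q_1.
\end{equation}
Since $q_1$ was arbitrary, $x\cl Ax^*\subseteq\cl B$.
\end{proof}

\section{The main results}\label{sec4}

We treat the two outer inequalities of (\ref{eq1.2}) in turn, and then combine
them in Theorem~\ref{thm4.3}.

\begin{thm}\label{thm4.1}
For every masa $\cl A\subseteq\cl N$ and every unitary $u\in\cl N$,
\begin{equation}\label{eq4.1}
d(u,N(\cl A))\le2\|(I-\bb E_{u\cl Au^*})\bb E_{\cl A}\|_{\infty,2}.
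\end{equation}
\end{thm}

\begin{proof}
Take $\cl B=u\cl Au^*$ and $c\in(1/2,1)$, and let $\vp$ and $x$ be as in
Section~\ref{sec3}. By Theorem~\ref{thm3.2}, the contraction $y=u^*x$ satisfies
$y\cl Ay^*\subseteq\cl A$ and $y^*\cl Ay\subseteq\cl A$, so by
Lemma~\ref{lem2.1} it is the mean of two elements of $N(\cl A)$. Since
$\tr(uy)=\tr(x)$, one of these, say $w$, has $\re\tr(uw)\ge\tr(x)$. Then
\begin{equation}\label{eq4.2}
d(u,N(\cl A))^2\le\|u-w^*\|_2^2=2-2\re\tr(uw)\le2\vp^2/(1-c).
\end{equation}
Now let $c$ decrease to $1/2$.
\end{proof}

The estimate in the other direction is \cite[Lemma 5.2]{SS2}, and the proof is
essentially the one given there.

\begin{lem}\label{lem4.2}
For every masa $\cl A\subseteq\cl N$ and every unitary $u\in\cl N$,
\begin{equation}\label{eq4.3}
\|\bb E_{\cl A}-\bb E_{u\cl Au^*}\|_{\infty,2}\le4d(u,N(\cl A)).
\end{equation}
\end{lem}

\begin{proof}
Given $w\in N(\cl A)$, let $\beta$ be conjugation by $uw^*$. Both $\beta-I$ and
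$\beta^{-1}-I$ have $\|\cdot\|_{\infty,2}$-norm at most
$2\|uw^*-1\|_2=2\|u-w\|_2$. Since $\beta(\cl A)=u\cl Au^*$, we have
$\bb E_{u\cl Au^*}=\beta\bb E_{\cl A}\beta^{-1}$, and so
\begin{equation}\label{eq4.4}
\bb E_{u\cl Au^*}-\bb E_{\cl A}
=(\beta-I)\bb E_{\cl A}\beta^{-1}+\bb E_{\cl A}(\beta^{-1}-I).
\end{equation}
As $\bb E_{\cl A}$ is contractive for both $\|\cdot\|$ and $\|\cdot\|_2$, this
map has $\|\cdot\|_{\infty,2}$-norm at most $4\|u-w\|_2$, and $w$ was
arbitrary.
\end{proof}

\begin{thm}\label{thm4.3}
Let $\cl N$ be a von~Neumann algebra with a faithful normal tracial state, for
instance a type $II_1$ factor. For every masa $\cl A\subseteq\cl N$ and every
unitary $u\in\cl N$,
\begin{equation}\label{eq4.5}
\begin{split}
d(u,N(\cl A))/2&\le\|(I-\bb E_{u\cl Au^*})\bb E_{\cl A}\|_{\infty,2}\\
&\le\|\bb E_{\cl A}-\bb E_{u\cl Au^*}\|_{\infty,2}\le4d(u,N(\cl A)).
\end{split}
\end{equation}
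In particular, singular masas are $(1/2)$-strongly singular.
\end{thm}

\begin{proof}
The outer inequalities are Theorem~\ref{thm4.1} and Lemma~\ref{lem4.2}. The
middle one holds because
$(I-\bb E_{u\cl Au^*})\bb E_{\cl A}
=(\bb E_{\cl A}-\bb E_{u\cl Au^*})\bb E_{\cl A}$.
If $N(\cl A)\subseteq\cl A$, then
$\|u-\bb E_{\cl A}(u)\|_2\le d(u,N(\cl A))$, and (\ref{eq1.3}) follows with
$\alpha=1/2$.
\end{proof}

The masas in Section~\ref{sec3} were not assumed to be conjugate. We therefore
also recover the description of close masas in \cite[Theorem 5.4 (ii)]{SS2},
with smaller constants.

\begin{cor}\label{cor4.4}
Let $\cl A$ and $\cl B$ be masas in $\cl N$ with
$\|(I-\bb E_{\cl B})\bb E_{\cl A}\|_{\infty,2}\le\vp$. Then there are
projections $p\in\cl A$, $q\in\cl B$ and a unitary $u\in\cl N$ such that
\begin{equation}\label{eq4.6}
u(\cl Ap)u^*=\cl Bq,\quad\tr(p)=\tr(q)\ge1-3\vp^2,\quad
\|1-u\|_2\le\sqrt6\,\vp.
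\end{equation}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm3.2} with $c=2/3$, and let $x=v|x|$ be the polar
decomposition. As in Lemma~\ref{lem2.1}, $|x|=(t+t^*)/2$ for a unitary
$t\in\cl A$, and the inclusions in (\ref{eq3.8}) pass from $x$ to $v$. Thus
$p=v^*v\in\cl A$, $q=vv^*\in\cl B$ and $v\cl Av^*=\cl Bq$, while
$\tr(p)\ge\tr(xp)=\tr(x)\ge1-3\vp^2$. Since $\cl N$ is finite, $v$ extends to a
unitary $w\in\cl N$. Both $wt$ and $wt^*$ conjugate $\cl Ap$ onto $\cl Bq$, and
their mean is $x$. One of them, $u$, has $\re\tr(u)\ge1-3\vp^2$, and so
$\|1-u\|_2^2\le6\vp^2$.
\end{proof}

\begin{rem}\label{rem4.5}
The constant 2 in (\ref{eq4.1}) cannot be lowered below $\sqrt2$. In the factor
of the free group on two generators, let $\cl A$ be the singular masa generated
by one generator and let $u$ be the other. Then $u$ is orthogonal to $\cl A$,
so $d(u,N(\cl A))=\sqrt2$, whereas
$\|(I-\bb E_{u\cl Au^*})\bb E_{\cl A}\|_{\infty,2}\le1$. We have not determined
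the best constant. $\hfill\square$
\end{rem}

\end{document}
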